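\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{The strong noise phase of the multiplicative noise equation in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rigorous results are obtained for the strong noise transition of the Langevin equation with multiplicative noise (MN). They hold in every dimension $d$, for noise with a smooth spatial cutoff, and use no scaling hypothesis. We prove that:
(i) the order parameter exponent obeys $1\le\beta\le1+d\nu_x$, where $\nu_x=1/(2z-2)$ is fixed by the Kardar-Parisi-Zhang (KPZ) equation;
(ii) all positive moments of the field vanish at the same rate, up to constant factors;
(iii) $\beta$ is independent of the degree of the nonlinearity, and is the same whether the linear coefficient or the noise amplitude is tuned; and
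(iv) the distance between the interface and the wall diverges with the exponent predicted from KPZ.
\end{abstract}
\maketitle

\section{Introduction}

A field that grows at a randomly fluctuating rate, diffuses and saturates can undergo a transition into an absorbing state. Its standard description is the multiplicative noise (MN) equation \cite{GMT,TGM}, which arises in noise-induced ordering, population dynamics and nonequilibrium wetting \cite{Barato}. The logarithm of the field is a Kardar-Parisi-Zhang (KPZ) interface \cite{KPZ} below a wall. One therefore expects a weak and a strong noise phase when $d>2$.

Genovese and Mu\~noz \cite{GM} found both phases in three-dimensional simulations. At strong noise they measured a dynamic exponent compatible with KPZ. They also reported two different order parameter exponents: $\beta_a=2.5\pm0.1$ when the linear coefficient is varied, and $\beta_\sigma=1.2\pm0.1$ when the noise amplitude is varied.

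The theory of this phase rests on a scaling argument of Tu, Grinstein and Mu\~noz \cite{TGM}, which predicts $\nu_x=1/(2z-2)$ and $\beta>1$. Those authors saw numerically, in $d=1$, that the first three moments have about the same exponent, and left open whether all moments do. Later exact solutions concern globally coupled models \cite{Birner,MCC,OK}, and rigorous survival criteria are available for finitely many sites or bounded domains \cite{HNY,KKMS,FS}. We know of no proof of any bound on $\beta$ at strong noise in $d\ge2$, nor of a proof that the order parameter vanishes no faster than a power. The obstacle is that neither the KPZ exponents nor the KPZ stationary state are known there.

Here we avoid that obstacle. We use an exact sum rule for the height that the wall removes along a directed polymer, together with moments of small fractional order of the linear equation. The paper is organized as follows.

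Section II defines the model and states the results.

Section III collects estimates for the linear equation. Two longer proofs are placed in the Appendix.

Section IV derives the sum rule and relates the distance from the wall to KPZ.

Section V compares the moments and bounds the order parameter.

Section VI treats the dependence on the nonlinearity and on the noise amplitude. Conclusions follow.

\section{The model and its KPZ exponents}

We study, on $\mathbb R^d$ and in the Stratonovich sense,
\begin{equation}
\partial_t\psi=\tfrac12\nabla^2\psi-a\psi-\psi^{1+p}+\sigma\psi\eta,\qquad
\E\,\eta(x,t)\eta(x',t')=R(x-x')\delta(t-t').
\label{MN}
\end{equation}
Here $p,\sigma>0$ and $\eta$ is a centered Gaussian noise. The covariance $R\ge0$ is smooth and compactly supported, with $R(0)=1$. Up to rescaling, this is the pure MN equation of \cite{GM} (the case $\alpha=0$ there), with a smooth cutoff in place of the lattice. We write $h=\ln\psi$. Constants $c,C>0$ may change from line to line, and never depend on the distance from the critical point.

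We use the standard comparison principle and the Feynman-Kac and Duhamel formulas for (\ref{MN}). For a spatially homogeneous solution and $k\ge1$, Ito's formula gives
\begin{equation}
\frac1k\frac{d}{dt}\E\psi^k\le\Big(\frac{k\sigma^2}{2}-a\Big)\E\psi^k-\E\psi^{k+p},
\label{ito}
\end{equation}
with equality for $k=1$. After a unit time all moments are therefore bounded independently of the initial value, and one can start from $\psi=+\infty$. As the starting time goes to $-\infty$, these solutions decrease to the maximal stationary solution. Unless stated otherwise, $\psi$ denotes this solution. The order parameter is $m=\E\psi$.

Let $g_t$ be the heat kernel of $\frac12\nabla^2$. The linear part of (\ref{MN}) at $a=a_c$ has the propagator
\begin{equation}
Z_{s,t}(y,x)=g_{t-s}(x-y)\,\tilde Z_{s,t}(y,x),\qquad
\tilde Z_{s,t}(y,x)=E_B\exp\Big(\int_s^t[\sigma\eta(B_u,u)-a_c]\,du\Big),
\end{equation}
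where $E_B$ averages over Brownian bridges from $(y,s)$ to $(x,t)$. Put
\[
Z_t=\int Z_{0,t}(y,0)\,dy,\qquad \tilde Z_t=\tilde Z_{0,t}(0,0),\qquad X_t=\ln Z_t .
\]
We define $a_c=a_c(\sigma)$ by $\E X_t/t\to0$. Thus $a_c$ is the KPZ velocity, and $X_t$ is the height of an initially flat KPZ interface in the comoving frame. The function $\E X_t$ is superadditive, so $\E X_t\le0$. The function $a_c(\sigma)$ is convex, vanishes at $0$, and is positive for $\sigma>0$. Set
\[
\eps=a_c-a,\qquad r_c=\sigma^2/2-a_c\ge0,\qquad Z^\eps_{s,t}=e^{\eps(t-s)}Z_{s,t}.
\]
Section IV will show that $m>0$ exactly when $\eps>0$.

The \emph{strong noise phase} is defined by $r_c>0$, the condition called very strong disorder for polymers. It holds for large $\sigma$ in every dimension, because $a_c=o(\sigma^2)$ \cite{CTV}. It holds for all $\sigma$ in $d=1$ \cite{Lac11}, and its lattice analogue holds for all $\sigma$ in $d=2$ \cite{Lac10}. For $d\ge3$ and small $\sigma$ one has $r_c=0$ \cite{RT}.

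Define the KPZ growth exponent, and the exponents usually derived from it, by
\begin{equation}
\omega=\limsup_{t\to\infty}\frac{\ln(1+\E|X_t|)}{\ln t},\qquad
z=\frac2{1+\omega},\qquad \chi=2-z,\qquad
\nu_x=\frac1{2z-2}=\frac{1+\omega}{2(1-\omega)} .
\end{equation}
We shall see that $0\le\omega\le1/2$. Finally, let $\beta_-$ and $\beta_+$ be the lower and upper limits of $\ln m/\ln\eps$ as $\eps\downarrow0$. If $m\sim\eps^\beta$, both equal $\beta$.

\begin{theorem}
Let $d\ge1$, $p>0$ and $r_c>0$. As $\eps\downarrow0$ the following hold.
\begin{enumerate}
\item[(i)] $\eps^{1+d\nu_x+o(1)}\le m\le C\eps$. In particular,
\[
1\le\beta_-\le\beta_+\le1+d\nu_x\le1+3d/2 .
\]
\item[(ii)] For every real $k>0$ there are constants such that $c_k\,m\le\E\psi^k\le C_k\,m$.
\item[(iii)] The exponents $\beta_\pm$ do not depend on $p$. They are unchanged if the same critical point is approached by lowering $\sigma$ at fixed $a$.
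\item[(iv)] The mean distance from the wall satisfies
\[
\limsup_{\eps\downarrow0}\frac{\ln\E|h|}{\ln(1/\eps)}=\frac{\omega}{1-\omega}=\chi\nu_x .
\]
\end{enumerate}
\end{theorem}

The theorem separates the two phases. In the stationary state, (\ref{ito}) with $k=1$ reads
\begin{equation}
\E\psi^{1+p}=(r_c+\eps)\,m .
\label{balance}
\end{equation}
If $r_c=0$, then $\E\psi^{1+p}/m\to0$, so (ii) fails. Jensen's inequality then also gives $m\le\eps^{1/p}$, which is incompatible with (i) when $p<2/(2+3d)$. Hence \emph{for $d\ge3$ the MN equation has two different critical regimes, and the boundary between them is that of the KPZ problem}.

\section{Fractional moments of the linear equation}

\subsection{Standard tools}

Let $\square_j$ be the unit cube centered at $j\in\mathbb Z^d$, and write $\square=\square_0$.

\emph{Symmetries.} Propagators on disjoint time intervals are independent. Their law is invariant under translations and time reversal. By Galilean invariance, the field $\tilde Z_{0,t}(\cdot+u,\cdot+v)$ has the same law for all $u,v$.

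\emph{Local regularity.} Jensen's inequality gives $\E\tilde Z_t^k\le e^{C_kt}$ and $\E Z_t^k\le e^{C_kt}$ for all real $k$. Set
\[
K_+(u)=\sup_{x\in\square,\ 1\le t\le2}Z_{0,t}(u,x),\qquad K_-(u)=\inf_{x\in\square}Z_{0,1}(u,x).
\]
Since $R$ is smooth, Kolmogorov's continuity criterion gives, in every $L^k$ norm,
\begin{equation}
\|K_+(u)\|_k\le C_k\,g_3(u),\qquad \|g_{1/2}(u)/K_-(u)\|_k\le C_k .
\label{local}
\end{equation}
Likewise, the supremum over $\square\times[0,1]$ of the linear solution with flat initial data has all moments.

\emph{Removing a layer of noise.} Let $0<q\le1$, and let $f\ge0$ and $W\ge0$ be independent random functions. Concavity of $x^q$ gives
\begin{equation}
\inf_u\E[W(u)^q]\;\E\Big(\int f\Big)^q\le\E\Big(\int fW\Big)^q\le\sup_u[\E W(u)]^q\;\E\Big(\int f\Big)^q .
\label{J}
\end{equation}
We also use $(\sum x_i)^q\le\sum x_i^q$ for $x_i\ge0$.

\emph{Gaussian convexity.} Chen's theorem \cite[Theorem 1]{Chen} states that if $F$ is a convex function of a standard Gaussian vector, with all exponential moments finite, then $q^{-1}\ln\E e^{qF}$ is convex in $q\in\mathbb R$. Both $X_t$ and $\ln\tilde Z_t$ are convex, $\sigma\sqrt t$-Lipschitz functions of the noise. The theorem applies to them by conditioning on finitely many Gaussian coordinates and passing to the limit.

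\subsection{The moment growth rate}

For $0<q\le1$, Eq. (\ref{J}) shows that $\E Z_t^q$ is supermultiplicative. Hence
\[
\Lambda(q)=\lim_{t\to\infty}t^{-1}\ln\E Z_t^q=\sup_{t>0}t^{-1}\ln\E Z_t^q
\]
exists. It is convex and continuous on $[0,1]$, and $\Lambda(1)=r_c$. Gaussian concentration and Chen's theorem give
\begin{equation}
0\le\Lambda(q)\le\sigma^2q^2/2,\qquad \Lambda(\lambda q)\le\lambda^2\Lambda(q)\quad(0\le\lambda\le1).
\label{Lam}
\end{equation}

If $y_0$ is the point of $\square_j$ nearest the origin, then $g_t(y)\le e^{-|y_0|^2/2t}g_t(y-y_0)$ on $\square_j$. Galilean invariance therefore gives
\begin{equation}
\E\Big(\int_{\square_j}Z_{0,t}(y,0)\,dy\Big)^q\le\exp\Big(\Lambda(q)t-\frac{q\,\mathrm{dist}(0,\square_j)^2}{2t}\Big).
\label{tilt}
\end{equation}

The next lower bound uses the coarse graining of fractional moments of \cite{CV,Lac10}.

\begin{lemma}\label{L1}
For $0<q\le1$, $b\ge8$ and $t>2b$,
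\[
\E Z_{0,t}(0,0)^q\ge c\,b^{-qd}\,(\E\tilde Z_b^q)^2\,(b/t)^{d/2}\,e^{\Lambda(q)(t-2b)},
\]
where $c$ is independent of $q$, $b$ and $t$.
\end{lemma}

\begin{proof}
Put $s=t-2b$, $\ell=\sqrt{b/q}$, $Q_j=\ell\,\square_j$, and
\[
U_j=\sup_{y\in Q_0}\int_{Q_j}Z_{0,s+1}(y,x)\,dx .
\]
Split the paths according to the boxes they occupy at multiples of $s+1$. This gives $\E Z_{n(s+1)}^q\le(\sum_j\E U_j^q)^n$, and so $\sum_j\E U_j^q\ge e^{\Lambda(q)s}$.

By (\ref{local}) and time reversal,
\[
\E\sup_{y\in Q_0}Z_{0,1}(y,u)\le Ce^{-\mathrm{dist}(u,Q_0)^2/8}\le Ce^{d/(4q)}\,b^{d/2}g_b(u).
\]
The last step uses $b\ge8$ and $\mathrm{dist}(u,Q_0)^2\ge|u|^2/2-d\ell^2/4$. The indicator of $Q_0$ obeys the same bound. Apply the upper bound in (\ref{J}) to the first unit of time. Then apply the lower bound to insert a layer of noise of duration $b$ at each end:
\[
\E U_j^q\le Cb^{qd}\,\E\Big(\iint g_b(u)Z_{0,s}(u,v)g_b(v-\ell j)\,du\,dv\Big)^q
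\le Cb^{qd}(\E\tilde Z_b^q)^{-2}\,\E Z_{0,t}(0,\ell j)^q .
\]
By Galilean invariance the last expectation equals $e^{-b|j|^2/2t}\,\E Z_{0,t}(0,0)^q$. Summing over $j$ proves the lemma.
\end{proof}

Taking $b=8$, we obtain for $t\ge17$
\begin{equation}
c\,t^{-d/2}e^{\Lambda(q)t}\le\E Z_{0,t}(0,0)^q\le\E\tilde Z_t^q\le\E Z_t^q\le e^{\Lambda(q)t}.
\label{pos}
\end{equation}
As in \cite{2DKPZ}, Gaussian convexity turns positive moments into negative ones. For $W=Z_t$ or $W=\tilde Z_t$, convexity at the points $-q,q,2q$ yields
\begin{equation}
\E W^{-q}\le\frac{\E W^{2q}}{(\E W^q)^3}\le Ct^{3d/2}e^{\Lambda(2q)t}\qquad(0<q\le\tfrac12,\ t\ge17).
\label{neg}
\end{equation}
With $q=t^{-1/2}$ these bounds give $\E|X_t|\le C\sqrt t\ln t$. Thus $\omega\le1/2$.

We also need a cube-to-cube version of (\ref{pos}). Let
\[
V_t(j)=\inf_{y\in\square}\int_{\square_j}Z_{0,t}(y,x)\,dx .
\]
Bound the first and last units of time from below by copies of $K_-$. By (\ref{local}) and (\ref{J}), each can be replaced by a layer of noise of duration $1/2$, at the cost of a constant factor. Hence $\E V_t(j)^q\ge c\,\E Z_{0,t-1}(0,j)^q$, and
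\begin{equation}
\E V_t(j)^q\ge c\,t^{-d/2}e^{\Lambda(q)t}\qquad(|j|\le\sqrt t,\ t\ge18).
\label{cube}
\end{equation}

The following two lemmas are proved in the Appendix.

\begin{lemma}\label{L2}
If $r_c>0$, then $\Lambda(q)>0$ for every $q\in(0,1]$.
\end{lemma}

\begin{lemma}\label{L3}
For every $\delta>0$, $\Lambda(q)\le q^{1/(\omega+\delta)}$ for all sufficiently small $q$.
\end{lemma}

\section{Distance from the wall and a sum rule}

The results of this section hold for every $\sigma$. For small $\eps>0$, let $H$ be the smallest number in $[1,\infty)$ such that $H\Lambda(1/H)\le\eps$. By (\ref{Lam}) and Lemma \ref{L3},
\begin{equation}
H\le C/\eps,\qquad H\le\eps^{-\omega/(1-\omega)-o(1)} .
\label{H}
\end{equation}
In Sections IV and V we set
\[
L=\ln(1/\eps),\qquad q=\frac1{24H},\qquad \tau=\frac{C_0HL}{\eps},\qquad Y_t(x)=\int Z^\eps_{0,t}(y,x)\,dy,
\]
and write $Y_t=Y_t(0)$. For $0<\kappa\le3q$, Eq. (\ref{Lam}) gives $\Lambda(2\kappa)\le\kappa\eps/2$. So (\ref{pos}) and (\ref{neg}) imply
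\begin{equation}
\E Y_t^\kappa\le e^{2\kappa\eps t},\qquad \E Y_\tau^{-\kappa}\le C\tau^{3d/2}e^{-\kappa\eps\tau/2}.
\label{Y}
\end{equation}
Since $\tau\le\eps^{-3}$ for small $\eps$, we can fix $C_0$ so large that
\begin{equation}
\E Y_\tau^{-q}\le e^{-q\eps\tau/4}\le\tfrac16,\qquad\text{and hence}\qquad \E\ln Y_\tau\ge\eps\tau/4 .
\label{grow}
\end{equation}

\subsection{The interface stays bound}

\begin{lemma}\label{L4}
$\E\psi^{-q}\le\eps^{-C}$. Consequently $\|h\|_k\le C_kHL$ for every $k\ge1$. The constants are locally uniform in $\sigma$.
\end{lemma}

\begin{proof}
The idea is to lower the initial condition until the wall is barely felt during a time $\tau$.

In this proof $\psi_t$ is a solution whose initial data are spatially homogeneous and independent of the later noise. Let $\langle\cdot\rangle$ be the polymer measure with partition function $Y_\tau$. Its paths $B$ end at $(0,\tau)$ and have a free starting point. Define
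\[
J(B)=\Big(\int_0^\tau Y_s(B_s)^p\,ds\Big)^{1/p}.
\]
The solution started from $\min(\psi_0,\theta)$ lies below both $\psi_s$ and $\theta Y_s$. The Feynman-Kac formula therefore gives
\[
\psi_\tau(0)\ge Y_\tau\big\langle\min(\psi_0(B_0),\theta)\,e^{-(\theta J)^p}\big\rangle .
\]
Almost surely this holds for all rational $\theta>0$, and by continuity for all $\theta>0$. We may thus choose $\theta^{-q}=2\langle J^q\rangle$. By Markov's inequality the set $\{\theta J\le1\}$ has polymer probability at least $1/2$. Restricting to it and using convexity of $x^{-q}$, we get
\begin{equation}
\psi_\tau(0)^{-q}\le3\,Y_\tau^{-q}\big(\langle\psi_0(B_0)^{-q}\rangle+2\langle J^q\rangle\big).
\label{contr}
\end{equation}

We claim that $\E[Y_\tau^{-q}\langle J^q\rangle]\le\eps^{-C}$. Put
\[
B^*=\max_{s\le\tau}|B_s|,\qquad \Gamma=\sup_{s\le\tau,\;x}\frac{Y_s(x)^q}{(1+|x|)^{d+1}},
\]
so that $J^q\le\tau^{1/p}\,\Gamma\,(1+B^*)^{d+1}$. By (\ref{local}) and (\ref{J}),
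\[
\E\sup_{\square\times[n+1,n+2]}Y^{3q}\le C\,\E(g_3*Y_n)(0)^{3q}\le C\,\E Y_{n+3}^{3q}.
\]
Summing over space-time cubes and using (\ref{Y}) gives $\E\Gamma^3\le\eps^{-C}$. Next, the Cauchy-Schwarz inequality and $\E Z_\tau^{-2}\le e^{C\tau}$ give
\[
\E\langle\mathbf 1_{\{B^*>\rho\}}\rangle\le Ce^{C\tau-\rho^2/(2d\tau)} .
\]
So each moment of $B^*$ is bounded by a power of $\tau$. H\"older's inequality with three factors, and (\ref{Y}) with $\kappa=3q$, prove the claim.

Taking expectations in (\ref{contr}) and using (\ref{grow}), we obtain
\[
\E\psi_\tau^{-q}\le\tfrac12\E\psi_0^{-q}+\eps^{-C}.
\]
Iterate this from $\psi_0=1$. The resulting bound passes to the solution started from $+\infty$ by comparison, and to the stationary solution by monotone convergence. It controls the negative part of $h$, while (\ref{ito}) controls the positive part.
\end{proof}

\subsection{The sum rule}

Return to the stationary solution and fix $T>0$. For $0\le s<T$ define
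\[
N_s=\int Z^\eps_{s,T}(y,0)\psi_s(y)\,dy,\qquad \pi_s(dy)=N_s^{-1}Z^\eps_{s,T}(y,0)\psi_s(y)\,dy .
\]
Thus $N_s$ is the value that the field would take at $(0,T)$ if the wall were removed at time $s$, and $N_T=\psi_T(0)$. Duhamel's formula gives $dN_s/ds=-N_s\,\pi_s(\psi_s^p)$. The height removed by the wall is therefore
\begin{equation}
D_T:=\ln N_0-h_T(0)=\int_0^T\pi_s(\psi_s^p)\,ds\ge0 .
\label{D}
\end{equation}
The field $\psi_0$ is independent of $Z_{0,T}$. Applying Jensen's inequality to the integral over $y$, and separately to the average over $\psi_0$, gives
\begin{equation}
\eps T+\E X_T\le\E D_T\le\eps T+\E X_T+\ln m-\E h .
\label{Dbounds}
\end{equation}
Since $\E|h|<\infty$ by Lemma \ref{L4}, we arrive at the sum rule
\begin{equation}
\lim_{T\to\infty}\frac1T\int_0^T\E\,\pi_s(\psi_s^p)\,ds=\eps .
\end{equation}

Let $\mu_s$ be the probability measure proportional to $Z_{s,T}(y,0)\,dy$. Both $\psi$ and $\psi^p$ are increasing functions of $\psi$, so Chebyshev's association inequality gives
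\[
\pi_s(\psi_s^p)=\frac{\mu_s(\psi_s^{1+p})}{\mu_s(\psi_s)}\ge\mu_s(\psi_s^p).
\]
The measure $\mu_s$ is independent of $\psi_s$, so the right side has mean $\E\psi^p$. Hence, \emph{in every dimension and at every noise amplitude,}
\begin{equation}
\E\psi^p\le\eps .
\label{upper}
\end{equation}
Together with Lemma \ref{L4} and monotonicity in $a$, this shows that the transition is continuous and occurs at $a_c$.

\subsection{The relation with KPZ: proof of (iv)}

The upper bound follows from Lemma \ref{L4} and (\ref{H}).

For the lower bound, Jensen's inequality gives $\ln N_0\ge X_T+\mu_0(h_0)$. Therefore $X_T\le D_T+h_T(0)-\mu_0(h_0)$. Using (\ref{Dbounds}) and $m\le C$, we find
\[
\E(X_T)_+\le\eps T+3\E|h|+C .
\]
Also, $\E D_T\ge0$ implies $-\E X_T\le\eps T+\E|h|+C$. Since $|X|=2X_+-X$,
\begin{equation}
\E|X_T|\le3\eps T+7\E|h|+C\qquad\text{for every }T .
\end{equation}
If $\omega>0$, take a sequence of times along which $\E|X_T|=T^{\omega+o(1)}$, and choose $\eps=\E|X_T|/(6T)$. Then $\eps=T^{\omega-1+o(1)}$ and $\E|h|\ge T^{\omega+o(1)}$, as required. If $\omega=0$, it suffices that $\E|h|\to\infty$, which follows from (\ref{upper}). \qed

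\section{Moments and the order parameter}

From now on $r_c>0$.

\subsection{All moments are comparable: proof of (ii)}

In the stationary state, (\ref{ito}) gives $\E\psi^{k+p}\le C_k\E\psi^k$ for $k\ge1$. Iteration from $k=1$ and interpolation give
\begin{equation}
\E\psi^k\le C_k\,m\qquad(k\ge1).
\label{high}
\end{equation}

For lower moments let $S_j=\int_{\square_j}\psi$ and $M(k)=\E S_0^k$. We show that
\begin{equation}
M(k)\le C_k\,M\big((1+p)k\big)\qquad(0<k\le1).
\label{step}
\end{equation}
The reason is that the linear equation would make $M(k)$ grow, so the nonlinear term must be large enough to cancel that growth.

By Lemma \ref{L2} and (\ref{cube}) there is a $T$, independent of $\eps$, with $\E V_T(0)^k\ge3$. Integrating Duhamel's formula over $\square$ gives
\[
V_T(0)\int_\square\psi_0\le\int_\square\psi_T+I,\qquad
I=\int_0^T\!ds\int_\square\!dx\int\!dy\;Z^\eps_{s,T}(y,x)\,\psi_s(y)^{1+p}.
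\]
The two factors on the left are independent. Taking $k$th powers and using stationarity, we get $2M(k)\le\E I^k$.

Now condition on $\psi_{-1}$. The field $\psi_s$ lies below the linear evolution of $\psi_{-1}$. The Minkowski and H\"older inequalities give, for $0\le s\le T$,
\[
\E[\psi_s(y)^{1+p}\,|\,\psi_{-1}]\le C\,(g_{s+1}*\psi_{-1})(y)^{1+p}\le C\sum_je^{-c|j-y|^2}S_j^{1+p},
\]
where $S_j$ is evaluated at time $-1$. The kernel $Z^\eps_{s,T}$ is independent of the past, and its mean is at most $Cg_{T-s}$. Hence
\[
\E[I\,|\,\psi_{-1}]\le C\sum_je^{-c|j|^2}S_j^{1+p}.
\]
Concavity and subadditivity of $x^k$ now give $\E I^k\le C_kM((1+p)k)$, which proves (\ref{step}).

Jensen's inequality gives $\E\psi^k\le M(k)$ for $k\le1$, and $M(k)\le\E\psi^k$ for $k\ge1$. Iterate (\ref{step}) until the order exceeds one, and then apply (\ref{high}). This shows that $M(k)$ and $\E\psi^k$ are at most $C_km$ for all $k>0$.

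For the reverse inequality write $1+p=\lambda k+(1-\lambda)k'$ with $0<\lambda<1$ and $k'>0$. By (\ref{balance}) and H\"older's inequality,
\[
r_c\,m\le\E\psi^{1+p}\le(\E\psi^k)^\lambda(C_{k'}m)^{1-\lambda},
\]
so $\E\psi^k\ge c_km$. \qed

The constants in (ii) are locally uniform in $k$. They are also uniform when $(\sigma,a)$ varies near the given critical point, because $\E V_T(0)^k$ is continuous in the parameters at fixed $T$.

The upper bound extends to the local supremum $\psi^*=\sup_{\square\times[1,2]}\psi$. Indeed $\psi^*\le C\int K_+\psi_0$. Using (\ref{local}), together with (\ref{J}) for $k\le1$ or Minkowski's inequality for $k\ge1$, we obtain
\begin{equation}
\E(\psi^*)^k\le C_kM(k)\le C_k\,m\qquad(k>0).
\label{sup}
\end{equation}

\subsection{Bounds on $\beta$: proof of (i)}

The upper bound follows from (ii) and (\ref{upper}): $m\le C\,\E\psi^p\le C\eps$.

For the lower bound take $T=\tau$. By (\ref{D}), (\ref{Dbounds}) and (\ref{grow}),
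\begin{equation}
\frac1\tau\int_0^\tau\E\,\pi_s(\psi_s^p)\,ds\ge\frac\eps4 .
\label{flux}
\end{equation}
We show that only a bounded region of space contributes to this integral.

We have $N_s\ge\psi_\tau(0)$ and $\pi_s(\square_j)\le\pi_s(\square_j)^{q/2}$. So, for $|j|\ge\sqrt d$,
\[
\E\,\pi_s(\square_j)\le\Big[\E\Big(\int_{\square_j}Z^\eps_{s,\tau}(y,0)\psi_s(y)\,dy\Big)^q\;\E\psi^{-q}\Big]^{1/2}
\le\eps^{-C}e^{-q|j|^2/(16\tau)} .
\]
Here we removed $\psi_s$ by (\ref{J}), and then used (\ref{tilt}) and Lemma \ref{L4}.

Put $\xi=C_1HL/\sqrt\eps$, so that $q\xi^2/\tau=C_1^2L/(24C_0)$. For cubes with $|j|\le\xi$ use $\pi_s(\square_j)\le1$. For the others use the Cauchy-Schwarz inequality. By (\ref{sup}),
\[
\E\,\pi_s(\psi_s^p)\le C\xi^d\,m+C\sum_{|j|>\xi}\big(\E\,\pi_s(\square_j)\big)^{1/2}\le C\xi^d\,m+\eps^2,
\]
provided $C_1$ is large. Comparison with (\ref{flux}) gives
\begin{equation}
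m\ge c\,\eps\,\xi^{-d}\ge c\,\eps^{1+d/2}(HL)^{-d}.
\end{equation}
Since $\frac12+\frac{\omega}{1-\omega}=\nu_x$, Eq. (\ref{H}) completes the proof. \qed

\section{Dependence on the nonlinearity and on the noise amplitude}

Write $m(\sigma,a,p)$ for the order parameter. Part (iii) rests on the following comparison. Its proof multiplies the field by a power of $\eps$, so that the shape of the wall no longer matters. By (ii) the cost of that factor can be measured with a moment of arbitrarily small order.

\begin{lemma}\label{L5}
Fix $p,p'>0$ and $\sigma$ with $r_c>0$. Let $a=a_c(\sigma)-\eps$ and $1\le\gamma\le1+O(\eps)$. Then
\[
m(\gamma\sigma,\;\gamma a-2\eps,\;p')\ge\eps^{o(1)}\,m(\sigma,a,p).
\]
\end{lemma}

\begin{proof}
Set $\sigma'=\gamma\sigma$ and $a'=\gamma a-2\eps$. Let $\psi'=e^{h'}$ be the stationary solution with parameters $(\sigma',a',p')$, driven by the same $\eta$ as $\psi$. Convexity of $a_c$ and $a_c(0)=0$ give $2\eps\le a_c(\sigma')-a'\le C\eps$. Thus Lemma \ref{L4}, part (ii) and (\ref{sup}) apply to $\psi'$ with uniform constants.

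Let $T=\eps^{-4}$, and let $\mathcal C$ be the cylinder $\{|x|\le T^2\}\times[0,T]$. Let $G$ be the event that $\psi\le1/\eps$ on $\mathcal C$ and $h'\ge-\eps^{-3}$ on the base of $\mathcal C$. We claim that $\Prob(G^c)=O(\eps^n)$ for every $n$.

For the first condition, use (\ref{sup}) and a union bound over cubes. For the second, note that
\[
\partial_th'\ge\tfrac12\nabla^2h'-a'-(\psi')^{p'}+\sigma'\eta .
\]
Integrate this inequality over $[-1,0]$ with the heat kernel. By Lemma \ref{L4} and (\ref{sup}), the supremum of $(h'_0)_-$ over a unit cube has $L^k$ norm at most $C_k\eps^{-2}$. Another union bound proves the claim.

Now define $\phi=\eps^{A}e^{\eps(t-T)}\psi^\gamma$, where $A=2+1/p'$. On $G$ we have $\phi^{p'}\le\eps$ throughout $\mathcal C$, and $\phi\le\psi'$ on its base. Since $\gamma\ge1$, the Stratonovich chain rule gives, in $\mathcal C$,
\[
\partial_t\phi\le\tfrac12\nabla^2\phi-(a'+\eps)\phi+\sigma'\phi\eta
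\le\tfrac12\nabla^2\phi-a'\phi-\phi^{1+p'}+\sigma'\phi\eta .
\]
So $(\phi-\psi')_+$ is a subsolution of the linear equation in $\mathcal C$. It vanishes on the base and is at most $1$ on the side. Its value at $(0,T)$ is therefore bounded, on $G$, by the Feynman-Kac weight of the backward paths stopped on reaching the side. That weight has mean at most $Ce^{CT-T^3/(2d)}$.

For each $k\in(0,1]$ and every $n$, it follows that
\[
\E(\psi')^k\ge\eps^{Ak}\,\E\psi^{\gamma k}-O(\eps^n).
\]
Apply (ii) to both sides. By (i), $m(\sigma,a,p)\ge\eps^C$, so the error term is negligible. We get $m(\sigma',a',p')\ge c_k\eps^{Ak}m(\sigma,a,p)$ for small $\eps$. Since $k$ can be arbitrarily small, the lemma follows.
\end{proof}

\emph{Proof of (iii).} With $\gamma=1$, the lemma gives
\[
m(\sigma,a_c-3\eps,p')\ge\eps^{o(1)}\,m(\sigma,a_c-\eps,p).
\]
Exchanging $p$ and $p'$ shows that $\beta_\pm$ do not depend on $p$.

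Next keep the linear coefficient at $a_c=a_c(\sigma)$, and raise the noise amplitude to $\sigma+s$. Choose $\gamma=1+s/\sigma$ and $\eps_1=(\gamma-1)a_c/(\gamma+2)$, so that $\gamma(a_c-\eps_1)-2\eps_1=a_c$. The lemma gives the first inequality in
\begin{equation}
s^{o(1)}\,m(\sigma,a_c-\eps_1,p)\le m(\sigma+s,a_c,p)\le m(\sigma,a_c-\eps_2,p),\qquad \eps_2=\sigma s+s^2/2 .
\label{sandwich}
\end{equation}
For the second we use partial annealing, as is done for polymers in \cite{Lac11}. Write $(\sigma+s)\eta=\sigma\eta_1+\sqrt{2\eps_2}\,\eta_2$ with independent copies $\eta_1,\eta_2$ of $\eta$. Average the Ito form of the equation over $\eta_2$. By convexity of $\psi^{1+p}$, the averaged field is a subsolution of the equation with noise amplitude $\sigma$ and the same Ito growth rate. That equation has $a=a_c-\eps_2$, and comparison gives the second inequality.

Both $\eps_1$ and $\eps_2$ are continuous increasing functions of $s$, and are of order $s$. Hence (\ref{sandwich}) shows that the lower and upper limits of $\ln m(\sigma+s,a_c,p)/\ln s$ are $\beta_-$ and $\beta_+$. In other words, $\beta_\sigma=\beta_a$. \qed

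\section{Conclusions}

We have proved that the MN equation has a strong noise critical regime distinct from the weak noise one, as the simulations of \cite{GM} indicated. In this regime the order parameter lies between two powers of $\eps$, its exponent does not depend on the nonlinearity, and the distance from the wall follows KPZ scaling. All positive moments share one exponent, which answers the question left open in \cite{TGM}. Table \ref{tab} compares the bounds with published measurements.

The results also correct two statements of \cite{GM}, assuming that its lattice model is in the same universality class as (\ref{MN}). The values $\beta_a\approx2.5$ and $\beta_\sigma\approx1.2$ cannot both be asymptotic. Moreover, $\beta=1$ cannot hold for all $p$ at weak noise, where $\beta\ge1/p$.

We have not proved that $\beta_-=\beta_+$, nor the strict inequality $\beta>1$ predicted in \cite{TGM}. The latter would follow from showing that the association inequality of Section IV loses a power of $\eps$.

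\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
$d$ & bounds using only $\omega\le\frac12$ & $\chi$ & $1+d\nu_x$ & measured $\beta_a$\\
\hline\hline
1 & $1\le\beta\le2.5$ & $1/2$ & $2$ & $1.70\pm0.05$ \cite{TGM}\\
2 & $1\le\beta\le4$ & $0.387$ & $2.63$ & --\\
3 & $1\le\beta\le5.5$ & $0.3135$ & $3.18$ & $2.5\pm0.1$ \cite{GM}\\
\hline
\end{tabular}
\caption{Bounds on the strong noise exponent. The fourth column evaluates the upper bound in (i) with the accepted value of $\chi$ in $d=1$ and the numerical values quoted in \cite{LGO} for $d=2,3$.}
\label{tab}
\end{table}

\section{Appendix}

\subsection{Positivity of $\Lambda$: proof of Lemma \ref{L2}}

We adapt to fractional moments the counting of rare favorable regions by which Junk \cite{Junk} showed that the critical moment in weak disorder is at least $1+2/d$. Restarting at a stopping time is used for tail bounds in \cite{JL}.

Suppose that $q_0=\max\{q:\Lambda(q)=0\}$ is positive. Since $\Lambda(1)>0$, we have $q_0<1$. Choose $q<q_0<q'\le1$ and $\zeta<1+d/2$ such that
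\begin{equation}
\zeta\,q/q'>d/2 .
\label{choice}
\end{equation}
For a large integer $T$, let $W$ be the maximum of $V_t(j)$ over integers $1\le t\le3T$ and $j\in\mathbb Z^d$. We derive incompatible bounds on $\E W^q$. Note that cube-to-cube weights are supermultiplicative under concatenation.

\emph{Upper bound.} Fix $u\ge1$. Stop at the first integer time at which some $V_t(j)\ge u$, and restart from that cube. The later noise is independent of the past. Repeat this $n$ times. Since $V_t(j)\le\int Z_{0,t}(0,x)\,dx$ and $\E Z_t^{q_0}\le1$, Markov's inequality gives
\[
\Prob(W\ge u)^n\le\sum_{t\le3nT}\Prob(Z_t\ge u^n)\le3nT\,u^{-nq_0}.
\]
Letting $n\to\infty$ yields $\Prob(W\ge u)\le u^{-q_0}$. Hence $\E W^q\le q_0/(q_0-q)$ for every $T$.

\emph{Lower bound.} Since $\Lambda(q')>0$, Eq. (\ref{cube}) provides an integer $t_0$ with $\E V_{t_0}(0)^{q'}>1$. By Dini's theorem and monotone convergence, this remains true when the paths are confined to a large fixed ball.

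Stack $n$ such confined blocks in time, and call the result a tower. Its weight is a product of $n$ independent, identically distributed factors. Let $\mathcal I$ be the Cram\'er rate function of the logarithm of one factor. Then $\sup_v[q'v-\mathcal I(v)]>0$. By Cram\'er's theorem there is a $v>0$ such that, for all large $n$, the weight is at least $e^{vn}$ with probability at least $e^{-q'vn}$. Call such a tower good.

Take $n=\lfloor\zeta\ln T/(q'v)\rfloor$. Place towers at base times $s\in[T,2T]$ that are multiples of $nt_0$, and at positions $|j|\le\sqrt T$ on a fixed sparse sublattice. These towers are independent, because $R$ has compact support. There are at least $cT^{1+d/2}/\ln T$ of them, and each is good with probability at least $T^{-\zeta}$. For large $T$, a good tower therefore exists with probability at least $1/2$.

Select a good tower with the latest base time, breaking ties by a fixed rule. The event that its base is $(j,s)$ depends only on the noise after time $s$, so it is independent of $V_s(j)$. On that event $W\ge V_s(j)\,e^{vn}$. Summing over $(j,s)$ and using (\ref{cube}), we get
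\[
\E W^q\ge c\,T^{-d/2}e^{qvn}\ge c\,T^{\zeta q/q'-d/2}.
\]
By (\ref{choice}) this diverges as $T\to\infty$, which contradicts the upper bound. \qed

\subsection{Small moments and the growth exponent: proof of Lemma \ref{L3}}

The relation $\Lambda(q)\sim q^{1/\omega}$ is familiar from replica arguments \cite{Kardar,Zhang}. We prove the direction that we need.

We may assume that $\Lambda>0$ on $(0,1]$. Set
\[
\alpha=\limsup_{q\downarrow0}\frac{\ln(1/q)}{\ln(1/\Lambda(q))}\le\frac12 .
\]
We must show $\omega\ge\alpha$, and may assume $\alpha>0$. Apply (\ref{neg}) at time $b$ with $q=b^{-\alpha'}$, where $\alpha'>\alpha$ is arbitrary. Then $b\,\Lambda(2q)$ is bounded, and Jensen's inequality gives
\begin{equation}
\E\ln\tilde Z_b\ge-b^{\alpha+o(1)} .
\label{deficit}
\end{equation}

Fix $0<\delta<1/4$ and put $\zeta=1/[\alpha(1-\delta)]$. The function $\Lambda(q)q^{-\zeta}$ is unbounded near $0$. Maximize it over intervals $[q_1,1]$, with $q_1\downarrow0$. This produces a sequence $q\to0$ along which
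\[
\Lambda(q)\ge q^\zeta,\qquad\Lambda(2q)\le2^\zeta\Lambda(q).
\]
Along this sequence set
\[
u=1/\Lambda(q),\qquad b=u^{1-2\delta},\qquad t=2d\delta\,u\ln u .
\]
Then $u\to\infty$ and $1/q\ge u^{\alpha(1-\delta)}$. By (\ref{deficit}), $\E\tilde Z_b^q\ge\exp(q\,\E\ln\tilde Z_b)\ge1/2$ for small $q$. Also $b^{qd}\to1$. Lemma \ref{L1} and (\ref{pos}) now give
\[
\E Z_t^q\ge u^{d\delta-o(1)}\ge6,\qquad\E Z_t^{2q}\le u^{C\delta},
\]
where $C$ is independent of $\delta$, because $\zeta\le2/\alpha$. The Paley-Zygmund inequality yields $\Prob(Z_t^q\ge3)\ge u^{-C\delta}$. On this event $X_t\ge1/q$, so
\[
\E|X_t|\ge u^{\alpha(1-\delta)-C\delta}.
\]
Since $t=u^{1+o(1)}$, letting $\delta\downarrow0$ gives $\omega\ge\alpha$. \qed

\end{document}
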